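# Spectral partitioning in $m\,(\log\log n)^{O(1)}$ time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm that takes a weighted graph with $n$ vertices, $m$ edges and conductance $\phi$, and finds a cut of conductance $O(\sqrt\phi)$ in expected time
$$m\,(\log\log n)^{O(1)}.$$
This is the guarantee of Cheeger's inequality. The standard way to attain it runs $\Theta(\log n)$ steps of an eigenvalue iteration, and so costs $\Omega(m\log n)$ even with an optimal Laplacian solver. We also compute a vector whose Rayleigh quotient is within a constant factor of the spectral gap $\lambda_2$, in expected time
$$m\,(\log\log n)^{O(1)}\log^3(4/\lambda_2).$$
Both algorithms rest on the construction of a starting vector from which $O(\log\log n+\log(4/\lambda_2))$ steps of inverse iteration suffice.

## 1 Introduction

Research on symmetric diagonally dominant (SDD) matrices has pursued two goals together: solving linear systems, and computing the fundamental eigenvectors used to partition graphs. Koutis, Miller and Peng [KMP10] begin with both, and the first application they list for their solver is the Fiedler vector.

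The first goal has been reached up to factors of $\log\log n$. Jambulapati and Sidford [JS21] solve Laplacian systems in time $m(\log\log n)^{O(1)}$ per digit of accuracy.

The second goal faces an obstacle that faster solvers do not remove. A random vector has correlation about $n^{-1/2}$ with the Fiedler vector, and a step of inverse iteration may improve this only by a constant factor. Thus $\log n$ passes over the graph are used, even to tell an expander from two expanders joined by a small constant fraction of the edges. For general matrices accessed through matrix-vector products, this number of passes is necessary [SER17].

We show that for graphs it is not. Throughout, $\tilde O(\cdot)$ hides factors of $(\log\log n)^{O(1)}$ and nothing larger. Our main result is an $\tilde O(m)$ time algorithm for finding a Cheeger cut in any graph with polynomially bounded weights.

Section 2 fixes notation and states the results we import. Section 3 reviews earlier work, and Section 4 states our theorems and outlines the method. Sections 5 and 6 construct the starting vector in two complementary cases. Section 7 derives the main theorems, and Section 8 discusses what remains open. The Appendix assembles the complete algorithm.

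## 2 Preliminaries

Let $G=(V,E,w)$ be a connected graph with positive integer weights bounded by $n^{O(1)}$. We assume that $n$ exceeds a large constant. Arithmetic operations and uniform or Gaussian samples have unit cost. Norms are Euclidean or operator norms, and $\|x\|_L^2=x^TLx$.

Let $A$ be the weighted adjacency matrix, $d_v$ the weighted degrees, $D=\operatorname{diag}(d_v)$ and $\operatorname{vol}(S)=\sum_{v\in S}d_v$. The *conductance* of a cut and of the graph are
$$\Phi(S)=\frac{w(\partial S)}{\min(\operatorname{vol}S,\operatorname{vol}(V\setminus S))},\qquad \phi=\min_S\Phi(S).$$

Put $L=D-A$ and $\mathcal L=D^{-1/2}LD^{-1/2}$. The eigenvalues of $\mathcal L$ are $0=\lambda_1<\lambda_2\le\dots\le 2$, and its kernel is spanned by the unit vector $\psi$ with $\psi_v=\sqrt{d_v/\operatorname{vol}V}$. For nonzero $x\perp\psi$, the *Rayleigh quotient* is $R(x)=x^T\mathcal Lx/x^Tx\ge\lambda_2$. Cheeger's inequality [AM85, Alo86] states that $\lambda_2/2\le\phi\le\sqrt{2\lambda_2}$.

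**The resolvent.** For $0<\sigma\le1$, define
$$M=\sigma(\sigma I+\mathcal L)^{-1},\qquad N=M-\psi\psi^T.$$
Then $N$ is positive semidefinite, $\|N\|=\sigma/(\sigma+\lambda_2)$, and $N^t=M^t-\psi\psi^T$. Also
$$M^t(u,v)=\sqrt{d_u/d_v}\;P^t(u,v),\qquad\text{where}\quad P=\sum_{\ell\ge0}\frac{\sigma}{(1+\sigma)^{\ell+1}}(D^{-1}A)^\ell. \tag{1}$$
The matrix $P$ describes a random walk of geometric length. After building alias tables in $O(m)$ time, we can sample from $P^t(u,\cdot)$ in expected time $O(t/\sigma)$.

We use four known results.

**Theorem 2.1** ([JS21]). *Given a Laplacian $L$ with $m$ edges and polynomially bounded weights, a vector $b$ in its range and $\epsilon\in(0,1/2)$, one can compute in expected time $\tilde O(m\log(1/\epsilon))$ a vector $x$ with $\mathbb E\|x-L^+b\|_L^2\le\epsilon\|L^+b\|_L^2$.*

This solver is a recursion of preconditioned iterations whose coefficients and random choices do not depend on $b$. Once those choices are fixed, it is a straight-line program computing a linear function of $b$. The linear form is also recorded in [PSZZ26], and we rely on it.

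**Theorem 2.2** (matrix Bernstein [Tro15]). *Let $S_i$ be independent mean-zero matrices with at most $n$ rows and columns. Suppose that $\|S_i\|\le a$, and that both $\sum\mathbb ES_i^TS_i$ and $\sum\mathbb ES_iS_i^T$ have norm at most $\nu$. Then $\|\sum S_i\|=O(\sqrt{\nu\log n}+a\log n)$ with probability at least $1-n^{-2}$.*

The next two results are applied to a graph with $n'\le n$ vertices and $m'\le m$ edges. Each holds with probability $1-1/\mathrm{poly}(n)$.

**Theorem 2.3** ([FHHP11]). *For an unweighted multigraph, one can compute in time $O(m'+n')$ a weighted subgraph with $O(n'\log^2n)$ edges that preserves all cuts within a factor of 2.*

**Theorem 2.4** ([RST14, Pen16]). *For a connected weighted graph, one can compute in time $m'\log^{O(1)}n$ a laminar family $\mathcal F$ of cuts such that, for every vector $b$ with zero sum and every cut $S$,*
$$\frac{|b(S)|}{w(\partial S)}\le O(\log^4n)\max_{F\in\mathcal F}\frac{|b(F)|}{w(\partial F)}.$$

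We also use a form of Chernoff's bound: a sum of independent $[0,1]$ variables with mean at most $K/6$ exceeds $K$ with probability at most $2^{-K}$.

## 3 Prior work on eigenvector computation and graph partitioning

Spielman and Teng [ST14] gave the first nearly-linear time Laplacian solver, and computed approximate Fiedler vectors with $O(\log n)$ calls to it. The incremental sparsifiers of [KMP10] reduced the cost of a solve to $\tilde O(m\log^2n)$ per digit. Later work reached $\tilde O(m\log n)$ [KMP11], $\tilde O(m\sqrt{\log n})$ [CKM+14] and $\tilde O(m)$ [JS21]. None of this changed the number of calls. Without a solver, the Lanczos method takes $O(m\lambda_2^{-1/2}\log n)$ time [KW92].

Simchowitz, El Alaoui and Recht [SER17] proved that an eigensolver with only matrix-vector access needs $\Omega(\log n)$ products, even when the eigenvalue gap is constant. Their hard instances are dense random matrices. The bound therefore does not cover Laplacians, but it shows that an improvement must use the structure of the graph.

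Flow methods approximate conductance within polylogarithmic factors in time $m\log^{O(1)}n$ [KRV09, RST14, Pen16]. They do not give the Cheeger guarantee when $\phi$ is a small constant. In that range the guarantee is optimal for polynomial time under the Small Set Expansion Hypothesis [RaST12].

The techniques closest to ours come from sublinear algorithms. Goldreich and Ron [GR00] introduced collision counting for testing expansion. Chiplunkar et al. [CKK+18] and Gluch et al. [GKL+21] use collisions to estimate the Gram matrix of the walk distributions of sampled vertices; see also [KKW26]. Our estimator in Section 5 is of this kind. Those works assume that the graph is well clustered, or far from being so, and can therefore ignore a single small bottleneck. Their walks have length at least logarithmic in $n$, and their oracles spend a power of $n$ to label one vertex.

Column sampling for singular vectors goes back to Frieze, Kannan and Vempala [FKV04]. Estimating many norms at once through solves with random right-hand sides is an idea of Spielman and Srivastava [SS08]. Shrinking a graph before running a slower cut algorithm follows Mądry [Mąd10] and Peng [Pen16].

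We know of no earlier $o(m\log n)$ algorithm for Cheeger cuts in general graphs.

## 4 Our contribution

We prove two theorems.

**Theorem 4.1.** *There is an algorithm with expected running time $\tilde O(m)$ that, with probability at least $9/10$, outputs a cut $S$ with $\Phi(S)=O(\sqrt\phi)$.*

**Theorem 4.2.** *There is an algorithm with expected running time $\tilde O(m\log^3(4/\lambda_2))$ that, with probability at least $99/100$, outputs a nonzero $x\perp\psi$ with $R(x)\le480\lambda_2$.*

Neither algorithm is told $\phi$ or $\lambda_2$.

Take $\sigma$ to be a constant multiple of $\lambda_2$. If a unit vector $y$ satisfies $\|N^ty\|\ge e^{-t}$, then $R(N^ty)=O(\sigma)$. A random $y$ may need $t$ of order $\log n$ for this. We construct a suitable $y$ for $t=O(\log\log n+\log(1/\sigma))$, distinguishing two cases.

In the first case, all columns of $N^t$ are small. Its top eigenvector is then spread out, and a random $p$ fraction of the columns still sees it. The Gram matrix of these columns can be estimated from collisions, using far fewer than $1/p$ walks per column. The estimate is so sparse that we can afford $\log n$ power iterations on it.

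In the second case, some column is large, and the corresponding coordinate vector is a good start. There may be very few such columns, so we cannot find one by sampling. A single Gaussian vector, passed through the *transpose* of the solver, produces a list of candidates, and random walks check them.

This proves Theorem 4.2, and it proves Theorem 4.1 unless $\lambda_2$ is extremely small. In the remaining case $\sqrt\phi$ is much larger than $\phi$, and a crude approximation by contraction is enough.

### 4.1 Implications for recognizing expanders

Lemma 7.1 distinguishes $\lambda_2\le\sigma/80$ from $\lambda_2>3\sigma$ in time $\tilde O(m\log^2(2/\sigma))$, and produces a witness in the first case. For every $\sigma\ge1/\log^{O(1)}n$ this is $\tilde O(m)$. No assumption is made on the degrees, the cluster structure or the size of the bottleneck. The relaxation time $1/\lambda_2$ of a graph can likewise be approximated within a constant factor in $\tilde O(m)$ time whenever it is at most polylogarithmic.

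## 5 Seeds by Sampling

Fix $\sigma\in\{1,\frac12,\frac14,\dots\}$ with $\sigma\ge n^{-O(1)}$. For a large constant $C_0$, set
$$K=\lceil C_0(\log n/\sigma)^2\rceil,\qquad t=\lfloor80\ln K\rfloor.$$
Then $t/\sigma\le K$, so a sample from $P^t(u,\cdot)$ costs $O(K)$ in expectation. Moreover,
$$\sigma\ge80\lambda_2\quad\Longrightarrow\quad\|N^t\|\ge(1+\tfrac1{80})^{-t}\ge1/K. \tag{2}$$

**Definition 5.1.** A *seed* is a unit vector $y$ with $\|N^ty\|\ge K^{-77}$. The graph is *spread* if $\|N^te_u\|<K^{-33}$ for every vertex $u$.

This section finds a seed in a spread graph. The *degree classes* are the sets $\{v:2^a\le d_v<2^{a+1}\}$. There are $O(\log n)\le K$ of them. For a class $U$, let
$$Q=(M^t)_{UU},\qquad B=(N^t)_{UU}=Q-\psi_U\psi_U^T.$$
For $T\subseteq U$, let $Q_T$ and $B_T$ consist of the columns indexed by $T$.

For $u\in U$, define a random vector $\xi_u\in\mathbb R^U$ by drawing $v\sim P^t(u,\cdot)$ and setting $\xi_u=\sqrt{d_u/d_v}\,e_v$ if $v\in U$, and $\xi_u=0$ otherwise. By (1) and the symmetry of $Q$,
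$$\mathbb E\xi_u=Qe_u,\qquad\|\xi_u\|_1\le\sqrt2,\qquad\mathbb E\xi_u\xi_u^T\preceq\sqrt2\operatorname{diag}(Qe_u). \tag{3}$$

> **SampleSeed**
>
> Let $p=K^{-30}$ and $s=K^{25}$. For each degree class $U$ with $|U|\ge K^{31}$:
>
> 1. Put each vertex of $U$ in $T$ independently with probability $p$. Skip the class if $T$ is empty or $|T|>Kp|U|$.
> 2. Form independent $U\times T$ matrices $X$ and $Y$. In each, column $u$ is the average of $s$ independent copies of $\xi_u$. Skip the class if, for either matrix, more than $K$ walks end at the same vertex of $U$.
> 3. Let $C=(X-\psi_U\psi_T^T)^T(Y-\psi_U\psi_T^T)$.
> 4. Run $O(\log n)$ power iterations on $C^TC$ from a random start, obtaining a unit vector $y$.
>
> Return the $y$ with the largest value of $\|Cy\|$, if there is one, extended by zeros to $V$.

**Theorem 5.2.** *SampleSeed runs in expected time $\tilde O(m)$. Suppose that $n\ge K^{150}$, $\sigma\ge80\lambda_2$ and $G$ is spread. Then it returns a seed with probability $1-O(\log n/K)$.*

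We prove that $C$ is an accurate estimate of $B_T^TB_T$, and then that this matrix is large for some class. Both lemmas assume the hypotheses of the theorem.

**Lemma 5.3.** *Let $U$ be a class with $|U|\ge K^{31}$. With probability $1-O(1/K)$, the class is not skipped and $\|C-B_T^TB_T\|\le K^{-35}$.*

*Proof.* Entries of $\psi_U\psi_U^T$ are at most $2/|U|$. Since $G$ is spread,
$$0\le Q(u,v)\le K^{-33}+2K^{-31}\le p.$$
By (3), the row and column sums of $Q$ are at most $\sqrt2$.

The class survives Step 1 with probability $1-O(1/K)$, by Markov's inequality and because $p|U|\ge K$. A row sum of $Q_T$ is a sum of independent variables in $[0,p]$ with mean at most $\sqrt2p$. Hence, except with probability $n2^{-K}$,
$$\sum_{u\in T}Q(v,u)\le Kp\qquad\text{for all }v\in U. \tag{4}$$
Fix such a $T$. For either matrix in Step 2, the expected number of walks ending at $v\in U$ is
$$s\sum_{u\in T}P^t(u,v)\le\sqrt2\,sKp\le1.$$
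So the class survives Step 2 except with probability $2n2^{-K}$.

The matrices $Q_T$ and $\psi_U\psi_T^T$ are nonnegative, with row sums at most $2K/s$ and column sums at most 2. So is $X$, when it passes the check in Step 2. The squared norm of a nonnegative matrix is at most its largest row sum times its largest column sum. Put $X_0=X-\psi_U\psi_T^T$. It follows that both $F=B_T$ and $F=X_0$ satisfy
$$\max_v\|F^Te_v\|\le4K/s,\qquad\|F\|\le4\sqrt{K/s}. \tag{5}$$

Let $F$ be any fixed matrix satisfying (5). Then $F^T(Y-Q_T)$ is the sum of the independent mean-zero matrices
$$S_{u,i}=\tfrac1sF^T(\xi_{u,i}-Qe_u)e_u^T,\qquad u\in T,\ 1\le i\le s.$$
By (3), (4) and (5), we have $\|S_{u,i}\|=O(K/s^2)$ and
$$\Big\|\sum\mathbb ES_{u,i}^TS_{u,i}\Big\|\le\frac1s\max_u\mathbb E\|F^T\xi_u\|^2=O(K^2/s^3)=O(K^{-73}),$$
$$\Big\|\sum\mathbb ES_{u,i}S_{u,i}^T\Big\|\le\frac{\sqrt2Kp}{s}\|F\|^2=O(K^2p/s^2)=O(K^{-78}).$$
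Theorem 2.2 gives, with probability $1-n^{-2}$,
$$\|F^T(Y-Q_T)\|=O(K^{-36.5}\log n)\le K^{-35}/2.$$
The same holds with $X$ in place of $Y$. Finally,
$$C-B_T^TB_T=X_0^T(Y-Q_T)+(X-Q_T)^TB_T.$$
Apply the bound to the first term conditionally on $X$, and to the transpose of the second. ∎

**Lemma 5.4.** *Some class $U$ has $|U|\ge K^{31}$ and satisfies $\|B_T^TB_T\|\ge K^{-34}/2$ with probability at least $1-4/K$.*

*Proof.* The norm of a positive semidefinite matrix is at most the sum of the norms of its diagonal blocks. By (2), some class has $\beta=\|B\|\ge K^{-2}$. For this class,
$$K^{-2}\le\operatorname{tr}B\le|U|K^{-33},$$
so $|U|\ge K^{31}$.

Let $z$ be a unit top eigenvector of $B$. Since $\beta z_u^2\le B(u,u)$, we have $z_u^2\le K^{-31}=p/K$. The sum $\sum_{u\in T}z_u^2$ therefore has mean $p$ and variance at most $p^2/K$. By Chebyshev's inequality it is at least $p/2$ with probability $1-4/K$. In that event
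$$\|B_T\|^2\ge\|B_T^Tz\|^2=\beta^2\sum_{u\in T}z_u^2\ge K^{-34}/2.\qquad∎$$

*Proof of Theorem 5.2.* Step 4 achieves $\|Cy\|\ge\|C\|/2$ with probability $1-n^{-2}$ [KW92]. Take a union bound over the classes. For the class of Lemma 5.4,
$$\|Cy\|\ge\tfrac12\big(K^{-34}/2-K^{-35}\big)\ge2K^{-35}.$$
The selected class has a value at least this large. Since $\|B_T\|\le1$, Lemma 5.3 shows that the returned vector satisfies
$$\|N^ty\|\ge\|B_Ty\|\ge\|B_T^TB_Ty\|\ge K^{-35}.$$
It is therefore a seed.

The classes are found in $\tilde O(m)$ time by binary search on the degrees. A class uses at most $2sKp|U|=2|U|K^{-4}$ walks, each of expected cost $O(K)$. After the check in Step 2, at most $|U|K^{-3}$ pairs of walks contribute to $X^TY$. Grouping the walks by endpoint computes this matrix in $O(|U|)$ time.

We store $C$ as $X^TY$ plus three rank-one terms on $\mathbb R^T$. A product with $C$ or $C^T$ then costs $O(|U|K^{-3})$, so all of Step 4 costs $O(|U|)$. ∎

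## 6 Seeds from the Solver

We now treat graphs that are not spread. We first put the solver in the form we need.

**Lemma 6.1.** *There is a random linear map $Z$, with range orthogonal to $\psi$, such that for every fixed $b$,*
$$\mathbb E\|Zb-N^tb\|^2\le K^{-212}\|b\|^2.$$
*Both $Z$ and $Z^T$ can be applied in expected time $\tilde O(mt^2)$.*

*Proof.* Let $H=L+\sigma D$. A system in $H$ is a Laplacian system on $G$ with one added vertex, joined to each $v$ by an edge of weight $\sigma d_v$. Scaling by $1/\sigma$ makes all weights polynomially bounded integers.

Apply Theorem 2.1 to $Hx=c$, where $c=(\sigma D)^{1/2}b$. We have $Mb=(\sigma D)^{1/2}H^{-1}c$ and $\sigma D\preceq H$. Therefore
$$\mathbb E\|(\sigma D)^{1/2}x-Mb\|^2\le\epsilon\,c^TH^{-1}c\le\epsilon\|b\|^2.$$
Projecting orthogonally to $\psi$ gives the same guarantee for $Nb$.

Compose $t$ independent copies of this map, and let $\eta_j\|b\|$ be the root mean square error after $j$ of them. Since $\|N\|\le1$,
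$$\eta_j\le\eta_{j-1}+\sqrt\epsilon\,(1+\eta_{j-1}).$$
So $\eta_t\le(1+\sqrt\epsilon)^t-1$, and some $\epsilon=K^{-O(1)}$ suffices. Each solve costs $\tilde O(m\log K)=\tilde O(mt)$.

With its random choices fixed, $Z$ is a straight-line program, and $Z^Tg$ is the gradient of $b\mapsto g^TZb$. By the Baur–Strassen theorem [BS83], this gradient can be computed with constant overhead. ∎

The reason for transposing is that the lemma controls the error in each *column* of $Z$. The error in $Zg$ could be concentrated on the one coordinate we need. In contrast, coordinate $u$ of $Z^Tg$ involves only column $u$.

Write $h_u=\|N^te_u\|$. By (1),
$$h_u^2=N^{2t}(u,u)=P^{2t}(u,u)-d_u/\operatorname{vol}V. \tag{6}$$

> **ProbeSeed**
>
> 1. Draw a standard Gaussian vector $g$ and compute $x=Z^Tg$.
> 2. List the *candidates*, the vertices with $|x_u|\ge K^{-34}$. Keep at most $\lfloor nK^{-143}\rfloor$ of them, chosen arbitrarily.
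> 3. For each kept $u$, estimate $h_u^2$ from (6) using $K^{142}$ samples from $P^{2t}(u,\cdot)$. If the estimate is at least $K^{-70}/2$, return $e_u$.

**Theorem 6.2.** *ProbeSeed runs in expected time $\tilde O(mt^2)$. If $n\ge K^{150}$ and $G$ is not spread, it returns a seed with probability $1-O(1/K)$.*

*Proof.* Step 3 has expected cost $nK^{-143}\cdot K^{142}\cdot O(K)=O(n)$, so Step 1 dominates the time.

Fix $u^*$ with $h_{u^*}\ge K^{-33}$. For every vertex,
$$x_u=\langle g,N^te_u\rangle+\langle g,(Z-N^t)e_u\rangle.$$
The first term is Gaussian with standard deviation $h_u$. Call $u$ *corrupt* if the second term has absolute value at least $K^{-34}/2$. Its second moment is at most $K^{-212}$, so each vertex is corrupt with probability at most $4K^{-144}$.

With probability $1-O(1/K)$, all of the following hold.

- Fewer than $nK^{-143}/2$ vertices are corrupt, by Markov's inequality, and $u^*$ is not corrupt.
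- $|\langle g,N^te_u\rangle|\le Kh_u/2$ for all $u$, by the Gaussian tail bound.
- $|\langle g,N^te_{u^*}\rangle|\ge2K^{-34}$, by the bound on the Gaussian density.
- Every estimate in Step 3 has error at most $K^{-70}/4$, by Hoeffding's inequality.

Then $u^*$ is a candidate that is not corrupt. Step 2 either keeps all the candidates or keeps more than the number of corrupt vertices. In both cases it keeps a candidate $u$ that is not corrupt.

For this vertex, $|\langle g,N^te_u\rangle|\ge K^{-34}/2$, so $h_u\ge K^{-35}$ and it passes the test. Thus the procedure returns some vertex. Any vertex that passes has $h_u^2\ge K^{-70}/4$, so its coordinate vector is a seed. ∎

## 7 Partitioning using Seeds

### 7.1 The Fiedler vector

> **Test**$(\sigma)$
>
> 1. If $n<K^{150}$, choose a uniformly random unit vector. Otherwise run both SampleSeed and ProbeSeed.
> 2. For each of the at most two resulting vectors $y$, compute $x=Zy$ with a fresh copy of $Z$. If $x\ne0$ and $R(x)\le3\sigma$, return $x$.
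> 3. Report failure.

**Lemma 7.1.** *Test runs in expected time $\tilde O(m\log^2(2/\sigma))$. It always fails if $3\sigma<\lambda_2$. If $\sigma\ge80\lambda_2$, it fails with probability $O(\log n/K)$.*

*Proof.* The time bound follows from $t=O(\log\log n+\log(1/\sigma))$. The second claim holds because $x\perp\psi$.

Suppose $\sigma\ge80\lambda_2$. If $n\ge K^{150}$, Theorem 5.2 or Theorem 6.2 supplies a seed. Otherwise, with probability $1-O(1/K)$, the random vector has inner product at least $1/(K\sqrt n)\ge K^{-76}$ in absolute value with a unit top eigenvector of $N$. By (2) it is then a seed.

Let $y$ be a seed and put $x_0=N^ty$. Comparing eigenvalues gives $\mathcal LN^{2t}\preceq\sigma N^{2t-1}$. Jensen's inequality gives
$$y^TN^{2t-1}y\le(y^TN^{2t}y)^{1-1/(2t)}.$$
Since $t\ge77\ln K$, we obtain
$$R(x_0)\le\sigma\,\frac{y^TN^{2t-1}y}{y^TN^{2t}y}\le\sigma\|x_0\|^{-1/t}\le\sigma K^{77/t}\le e\sigma.$$

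By Lemma 6.1 and Markov's inequality, $\|x-x_0\|\le K^{-78}\le\|x_0\|/K$ with probability $1-O(1/K)$. Using $\|\mathcal L\|\le2$ and $K\ge C_0/\sigma^2$,
$$\sqrt{R(x)}\le\frac{\sqrt{e\sigma}+\sqrt2/K}{1-1/K}\le\sqrt{3\sigma}.\qquad∎$$

*Proof of Theorem 4.2.* Run Test for $\sigma=1,\frac12,\frac14,\dots$ until it fails, and return the last vector found. If the first call fails, return any nonzero $x\perp\psi$.

The loop stops no later than the first $\sigma<\lambda_2/3$. This gives the time bound. It also keeps $\sigma\ge n^{-O(1)}$, since $\lambda_2\ge\phi^2/2$.

The probability that some call with $\sigma\ge80\lambda_2$ fails is at most $\sum_\sigma O(\sigma^2/(C_0\log n))\le1/100$. Otherwise the failing call has $\sigma<80\lambda_2$. The returned vector satisfies $R(x)\le6\sigma$, also when $\sigma=1$, and so $R(x)\le480\lambda_2$. ∎

### 7.2 Rounding without sorting

The usual sweep sorts the vertices, which we cannot afford. A random geometric sequence of thresholds works as well.

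**Lemma 7.2.** *Given a nonzero $x\perp\psi$, in time $\tilde O(m)$ one can find a cut of conductance $O(\sqrt{R(x)})$ with probability $99/100$.*

*Proof.* Let $f=D^{-1/2}x$, and find a degree-weighted median $c$ of $f$ by linear-time selection. The vectors $(f-c)_+$ and $(c-f)_+$ each have support of at most half the volume. Their $L$-energies sum to at most $f^TLf$, and their squared $D$-norms sum to at least $f^TDf$. After scaling, one of them is a vector $z$ with $z^TDz=1$ and $z^TLz\le R(x)$. Note that $z_v^2\le1$.

Put $S_\theta=\{v:z_v^2>\theta\}$. By Cauchy–Schwarz,
$$\int_0^\infty w(\partial S_\theta)\,d\theta=\sum_{uv\in E}w_{uv}|z_u^2-z_v^2|\le\sqrt{2R(x)}.$$
Choose $r$ uniformly from $[0,1)$. Let $\Theta$ consist of the numbers $2^{r+j}$, $j\in\mathbb Z$, that lie in $[1/(4\operatorname{vol}V),1]$. Then
$$\mathbb E\sum_{\theta\in\Theta}\theta\,w(\partial S_\theta)\le\sqrt{2R(x)}/\ln2.$$
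For every $r$, the members of $\Theta$ below $z_v^2$ sum to at least $z_v^2-1/(2\operatorname{vol}V)$. Hence
$$\sum_{\theta\in\Theta}\theta\operatorname{vol}(S_\theta)\ge1/2.$$
By Markov's inequality, with probability $99/100$ some nonempty $S_\theta$ with $\theta\in\Theta$ has conductance $O(\sqrt{R(x)})$.

Since $|\Theta|=O(\log n)$, binary search places all the vertices among the thresholds in $O(n\log\log n)$ time. Prefix sums then give all the volumes and cut weights in $O(m)$ time. ∎

### 7.3 Very sparse cuts

We now work with multigraphs $H$ that have vertex masses $\mu$, and use masses in place of volumes in the definition of conductance. Initially $H=G$ and $\mu=d$. Merging vertices adds their masses, keeps parallel edges and deletes loops. Every cut of $H$ is therefore a cut of $G$ with the same conductance.

Let $\Delta=\log^cn$ for a large constant $c$. A vertex is *light* if it has at most $\Delta$ incident edges and at most half the total mass.

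> **CoarseCut**
>
> 1. While $H$ has more than $6m/\Delta$ vertices:
>    - Record the best singleton cut of $H$.
>    - For each light $v$, let $f(v)$ be the other end of its heaviest edge.
>    - Flip a coin at every vertex. Merge each light $v$ into $f(v)$ if $v$ has heads and $f(v)$ has tails.
> 2. If at least two vertices remain, round the weights down to powers of two and apply Theorem 2.3 to each weight class. Apply Theorem 2.4 to the union, and record the set of $\mathcal F$ with least conductance in it.
> 3. Return the best recorded cut.

**Lemma 7.3.** *CoarseCut runs in expected time $\tilde O(m)$. With probability $98/100$ it returns a cut of conductance at most $\alpha\phi$, where $\alpha=\exp(O((\log\log n)^2))$.*

*Proof.* At most $2m/\Delta+1$ vertices are not light. So in each round at least half the vertices are light, and the expected number of vertices falls by a factor of $7/8$ or better. The probability of more than $r$ rounds is thus at most $(7/8)^r\Delta$. The number of rounds is $O(\log\log n)$, both in expectation and with probability $99/100$. Each round costs $O(m)$.

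The sparsified graph in Step 2 has $O(m\log^3n/\Delta)$ edges. For large $c$, constructing and evaluating $\mathcal F$ costs $O(m)$.

Consider one round. Let $S$ be an optimal cut of $H$, with conductance $\phi_H$ and smaller side of mass $\mu_S$. Suppose that every singleton has conductance greater than $2\Delta\phi_H$.

Form $S'$ by moving each merged vertex $v$ to the side of $f(v)$, and let $J$ be the set of vertices that change sides. The edges $(v,f(v))$ for $v\in J$ are distinct and belong to $\partial S$. Therefore
$$\sum_{v\in J}w(\partial v)\le\Delta\,w(\partial S),\qquad\mu(J)\le\frac{\Delta\,w(\partial S)}{2\Delta\phi_H}=\frac{\mu_S}2.$$
So $S'$ is a cut of the contracted graph with weight at most $(1+\Delta)w(\partial S)$, and both of its sides have mass at least $\mu_S/2$. Its conductance is at most $4\Delta\phi_H$.

After $r$ rounds, then, either a recorded singleton or some cut of the final graph has conductance at most $(4\Delta)^r\phi$. Rounding and sparsification lose only a constant factor.

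In the sparsified graph, let $S$ be an optimal cut with $\mu(S)\le\mu(V)/2$, and put
$$b_v=\mu(v)\big(\mathbf 1_S(v)-\mu(S)/\mu(V)\big).$$
Then $b$ has zero sum, $b(S)\ge\mu(S)/2$, and $|b(F)|\le\min(\mu(F),\mu(V\setminus F))$ for every $F$. Theorem 2.4 gives some $F\in\mathcal F$ with $\Phi(F)\le O(\log^4n)\Phi(S)$. The total loss is $O((4\Delta)^r\log^4n)$, which is $\exp(O((\log\log n)^2))$. ∎

*Proof of Theorem 4.1.* Run the loop from the proof of Theorem 4.2, but also stop after a successful call with $\sigma\le\alpha^{-4}/6$. Round the last vector by Lemma 7.2, run CoarseCut, and return the better cut. Since $\log\alpha=O((\log\log n)^2)$, the expected time is $\tilde O(m)$. All three procedures meet their guarantees with probability at least $9/10$.

If the loop ends in a failure, then $R(x)\le480\lambda_2\le960\phi$, and the rounded cut has conductance $O(\sqrt\phi)$.

Otherwise $\lambda_2\le3\sigma\le\alpha^{-4}/2$. Cheeger's inequality gives $\phi\le\alpha^{-2}$, so the cut from CoarseCut has conductance at most $\alpha\phi\le\sqrt\phi$. ∎

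## 8 Comments / Extensions

The results fall short of optimality in three ways.

First, the running time is not $O(m)$. Even with a linear-time solver, factors of $\log\log n$ would remain, because $K$ must exceed $\log n$ for the sampling bounds to hold. The exponents of $K$ are large, and we make no claim of practicality.

Second, Theorem 4.1 holds for every value of $\phi$, but the time in Theorem 4.2 depends on $\lambda_2$. It is $o(m\log n)$ for, say, $\lambda_2\ge\exp(-\log^{0.3}n)$, and gives no improvement when $\lambda_2$ is polynomially small. The main cause is that a sample from $P$ takes about $1/\sigma$ steps. We leave open whether a constant-factor Fiedler vector can be found in $\tilde O(m)$ time in every graph.

Third, the approximation factor for $\lambda_2$ is a constant rather than $1+\epsilon$. Section 5 needs the columns of $N^t$ to be smaller than a fixed power of $\|N^t\|$, and that power determines the factor.

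## References

- [Alo86] N. Alon. Eigenvalues and expanders. *Combinatorica*, 1986.
- [AM85] N. Alon, V. Milman. $\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators. *JCTB*, 1985.
- [BS83] W. Baur, V. Strassen. The complexity of partial derivatives. *TCS*, 1983.
- [CKK+18] A. Chiplunkar, M. Kapralov, S. Khanna, A. Mousavifar, Y. Peres. Testing graph clusterability: algorithms and lower bounds. FOCS 2018.
- [CKM+14] M. Cohen, R. Kyng, G. Miller, J. Pachocki, R. Peng, A. Rao, S. Xu. Solving SDD linear systems in nearly $m\log^{1/2}n$ time. STOC 2014.
- [FHHP11] W. Fung, R. Hariharan, N. Harvey, D. Panigrahi. A general framework for graph sparsification. STOC 2011.
- [FKV04] A. Frieze, R. Kannan, S. Vempala. Fast Monte-Carlo algorithms for finding low-rank approximations. *JACM*, 2004.
- [GKL+21] G. Gluch, M. Kapralov, S. Lattanzi, A. Mousavifar, C. Sohler. Spectral clustering oracles in sublinear time. arXiv:2101.05549.
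- [GR00] O. Goldreich, D. Ron. On testing expansion in bounded-degree graphs. ECCC, 2000.
- [JS21] A. Jambulapati, A. Sidford. Ultrasparse ultrasparsifiers and faster Laplacian system solvers. arXiv:2011.08806.
- [KKW26] M. Kapralov, E. Kochetkova, W. Wrzos-Kaminska. Spectral clustering in birthday paradox time. arXiv:2601.05883.
- [KMP10] I. Koutis, G. Miller, R. Peng. Approaching optimality for solving SDD linear systems. arXiv:1003.2958.
- [KMP11] I. Koutis, G. Miller, R. Peng. A nearly-$m\log n$ time solver for SDD linear systems. arXiv:1102.4842.
- [KRV09] R. Khandekar, S. Rao, U. Vazirani. Graph partitioning using single commodity flows. *JACM*, 2009.
- [KW92] J. Kuczyński, H. Woźniakowski. Estimating the largest eigenvalue by the power and Lanczos algorithms with a random start. *SIMAX*, 1992.
- [Mąd10] A. Mądry. Fast approximation algorithms for cut-based problems in undirected graphs. FOCS 2010.
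- [Pen16] R. Peng. Approximate undirected maximum flows in $O(m\,\mathrm{polylog}(n))$ time. arXiv:1411.7631.
- [PSZZ26] R. Peng, S. Sachdeva, P. Zhang, Y. Zhao. Nested effective resistance partitions and Eulerian sparsification. arXiv:2612.03239.
- [RaST12] P. Raghavendra, D. Steurer, M. Tulsiani. Reductions between expansion problems. CCC 2012.
- [RST14] H. Räcke, C. Shah, H. Täubig. Computing cut-based hierarchical decompositions in almost linear time. SODA 2014.
- [SER17] M. Simchowitz, A. El Alaoui, B. Recht. On the gap between strict-saddles and true convexity: an $\Omega(\log d)$ lower bound for eigenvector approximation. arXiv:1704.04548.
- [SS08] D. Spielman, N. Srivastava. Graph sparsification by effective resistances. STOC 2008.
- [ST14] D. Spielman, S.-H. Teng. Nearly linear time algorithms for preconditioning and solving symmetric, diagonally dominant linear systems. *SIMAX*, 2014.
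- [Tro15] J. Tropp. An introduction to matrix concentration inequalities. *Foundations and Trends in Machine Learning*, 2015.

## Appendix: The Complete Partitioning Algorithm

Here $\alpha$ is the approximation factor of Lemma 7.3.

> **CheegerCut**
>
> *Input:* a connected weighted graph $G$.
> *Output:* a cut of conductance $O(\sqrt\phi)$, with probability at least $9/10$.
>
> 1. Build the alias tables. Let $x$ be any nonzero vector orthogonal to $\psi$.
> 2. For $\sigma=1,\frac12,\frac14,\dots$:
>    - Run Test$(\sigma)$. If it fails, leave the loop.
>    - Replace $x$ by the vector it returned.
>    - If $\sigma\le\alpha^{-4}/6$, leave the loop.
> 3. Round $x$ to a cut $S_1$ by Lemma 7.2.
> 4. Let $S_2$ be the output of CoarseCut.
> 5. Return whichever of $S_1$ and $S_2$ has smaller conductance.

Steps 1 and 2, without the stopping rule involving $\alpha$, form the algorithm of Theorem 4.2.
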